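\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\capa}{cap}
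\DeclareMathOperator{\osc}{osc}

\title{The Brownian sheet decouples at all distinct times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the values of a Brownian sheet at $k$ distinct times with the values of $k$ independent sheets. The two $k$-tuples have the same polar sets in time--space. On compact sets their hitting probabilities are comparable to each other and to an explicit capacity. The times may share coordinates, in which case absolute continuity is not available. The result holds for every fractional Brownian sheet and for a wider class of Gaussian fields. For every pattern of shared coordinates we deduce a necessary and sufficient condition for a set to contain multiple points with that pattern. We also find, up to constant factors, the probability that a set contains a $k$-multiple point.
\end{abstract}

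\section{Introduction}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian sheet on $\mathcal O:=(0,\infty)^N$ with Hurst index $H\in(0,1)^N$. Its coordinates are independent, continuous, centered Gaussian fields with covariance
\[
\prod_{\ell=1}^N\tfrac12\bigl(s_\ell^{2H_\ell}+t_\ell^{2H_\ell}-|s_\ell-t_\ell|^{2H_\ell}\bigr).
\]
The main example is the Brownian sheet, for which every $H_\ell$ equals $1/2$. Let $W_1,\dots,W_k$ be independent copies of $B$, and put
\[
\D_k:=\{\bt=(t^1,\dots,t^k)\in\mathcal O^k:\ t^i\ne t^j\text{ for }i\neq j\}.
\]
For a Borel set $G\subseteq\D_k\times\R^{dk}$, consider
\begin{align*}
p_B(G)&:=\P\{\exists\,\bt:\ (\bt,B(t^1),\dots,B(t^k))\in G\},\\
p_W(G)&:=\P\{\exists\,\bt:\ (\bt,W_1(t^1),\dots,W_k(t^k))\in G\}.
\end{align*}
Our main result compares these probabilities with each other and with a capacity $\Capa(G)$. Its kernel is a product of $k$ heat kernels; see Section \ref{sec:energy}.

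\begin{theorem}\label{th:main}
Let $N,d,k\ge1$ and $H\in(0,1)^N$. For every compact $K\subset\D_k\times\R^{dk}$ there is $C<\infty$ such that, for all Borel sets $G\subseteq K$,
\[
C^{-1}p_W(G)\le p_B(G)\le C\,p_W(G),\qquad
C^{-1}\Capa(G)\le p_B(G)\le C\Capa(G).
\]
Consequently, for all Borel sets $G\subseteq\D_k\times\R^{dk}$,
\[
p_B(G)>0\iff p_W(G)>0\iff\Capa(G)>0.
\]
\end{theorem}

The theorem and its corollaries are proved for all the admissible fields of Definition \ref{def:adm}. These also include L\'evy's fractional Brownian motion and the solution of the linear stochastic heat equation on the line.

For the Brownian sheet, Dalang, Khoshnevisan, Nualart, Wu and Xiao \cite[Theorem 1.1]{DKNWX} showed that $p_B$ and $p_W$ vanish together for the event $B(t^1)=B(t^2)\in A$, where $t^1$ and $t^2$ range over the pairs with \emph{no common coordinate}. Dalang and Mueller \cite{DM} extended this to all $k$, under the same restriction. They proved that on boxes whose projections on each axis are disjoint, the sheet and the independent sheets have equivalent laws. They also pointed out that the equivalence fails without that assumption. Theorem \ref{th:main} removes the restriction on the coordinates, and it compares the probabilities themselves.

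The case of common coordinates is not decided by the local behavior of the field. Near each point, the two-parameter Brownian sheet resembles an additive Brownian motion $\beta_1(t_1)+\beta_2(t_2)$. In $\R^4$ the latter has no double point with $t^1_1=t^2_1$, because $\beta_2$ has none. Two independent copies of it do meet at such times with positive probability, since a three-parameter additive Brownian motion hits points in $\R^4$ \cite{Kbook}.

Our first application classifies multiple points by their shared coordinates. A \emph{pattern} $\Pat\subseteq\D_k$ is a nonempty set obtained by prescribing exactly which of the equalities $t^i_\ell=t^j_\ell$ hold. For nonempty $S\subseteq\{1,\dots,k\}$, let $n_\ell(S)$ be the number of distinct values among $(t^i_\ell)_{i\in S}$ when $\bt\in\Pat$. Define
\[
\delta(S):=\sum_{\ell=1}^N\frac{n_\ell(S)}{H_\ell}-(|S|-1)d,\qquad \gamma:=\min_{S\neq\varnothing}\delta(S).
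\]
Let $r$ be the largest number of sets in a strictly increasing chain of minimizers of $\delta$. With $\log_+:=1\vee\log$, put
\[
\kappa_\Pat(x):=\begin{cases}
|x|^{\gamma-d}\log_+^{r-1}(1/|x|),&0<\gamma<d,\\
\log_+^r(1/|x|),&\gamma=d,\\
1,&\gamma>d.
\end{cases}
\]
We write $\mathrm I_\kappa(\sigma):=\iint\kappa(x-y)\,\sigma(dx)\sigma(dy)$, and $\mathcal M(A)$ for the set of probability measures with compact support in $A$.

\begin{corollary}\label{co:pattern}
For every pattern $\Pat$ and every Borel set $A\subseteq\R^d$,
\[
\P\{\exists\,\bt\in\Pat:\ B(t^1)=\dots=B(t^k)\in A\}>0
\]
if and only if $\gamma>0$ and $\mathrm I_{\kappa_\Pat}(\sigma)<\infty$ for some $\sigma\in\mathcal M(A)$. For $A=\R^d$ the condition is $\gamma>0$.
\end{corollary}

Here are three instances for the Brownian sheet.
\begin{itemize}
\item Let $N=2$. With positive probability some slice $B(s,\cdot)$, $s>0$, has a $k$-multiple point if and only if $(k-1)d<2(k+1)$. In particular, no slice has a triple point in $\R^4$ or a quintuple point in $\R^3$; both cases are critical. The case $k=2$ is a theorem of Lyons \cite{Lyons}, which Khoshnevisan \cite{Kslices} refined to restricted time sets. See also Penrose \cite{Penrose}.
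\item For double points with exactly one common coordinate and $2N\le d<4N-2$, the kernel is $|x|^{-(2d-4N+2)}$. Lemma 5.2 of \cite{DKNWX} gives an upper bound by the Hausdorff measure of the same dimension.
\item If $N=2$, $d=4$ and exactly one equality of coordinates holds among the $k$ times, then the kernel is $|x|^{-2}\log_+^{k-2}(1/|x|)$.
\end{itemize}

The constant in Theorem \ref{th:main} depends on the separation of the times. Our second application describes what happens to multiple points when no separation is imposed. Let $Q:=\sum_\ell1/H_\ell$. We assume $d\ge Q$, since otherwise every point is multiple with positive probability. Put $\kappa(x):=|x|^{Q-d}$ if $d>Q$, and $\kappa(x):=\log_+(1/|x|)$ if $d=Q$.

\begin{corollary}\label{co:two}
Let $d\ge Q$, $k\ge2$ and $M>0$, and let $\Theta\subset\mathcal O$ be a compact box with nonempty interior. Let $M_k(\Theta)$ be the set of $k$-multiple points of $B|_\Theta$. Then, up to constant factors that do not depend on the Borel set $A\subseteq[-M,M]^d$,
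\[
\P\{M_k(\Theta)\cap A\ne\varnothing\}\asymp
\sup\Bigl\{\frac1{\mathrm I_\kappa(\sigma)}:\ \sigma\in\mathcal M(A),\ \mathrm I_{\kappa^k}(\sigma)<\infty\Bigr\}.
\]
\end{corollary}

Here and below $\sup\varnothing:=0$. Pemantle and Peres \cite{PP} introduced this capacity with two gauges and proved the estimate for the double points of planar Brownian motion. Suppose that $0<k(d-Q)<d$ and that $A$ is a ball of radius $\varepsilon$. Then the probability above has order $\varepsilon^{d-Q}$, whereas for independent sheets it is $O(\varepsilon^{k(d-Q)})$. So the constant in Theorem \ref{th:main} cannot be uniform up to the diagonal.

Two-sided comparisons with independent copies are the usual form of decoupling inequalities \cite{dlPG}; for random sets they are the intersection-equivalence of Peres \cite{Peres}. Our proof uses comparability of covariances in place of equivalence of laws. On disjoint boxes, the covariance of the coupled field lies between two multiples of the covariance of a decoupled field. We can therefore pass from the smaller multiple to the coupled field, and from there to the larger multiple, by adding independent noise. We show that the second step cannot decrease hitting probabilities by more than a constant factor.

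Section \ref{sec:pot} defines the capacity and the class of fields, and states this comparison principle (Theorem \ref{th:comp}). Section \ref{sec:stat} develops estimates for a stationary reference field. Section \ref{sec:comp} proves the comparison principle, and Section \ref{sec:main} derives Theorem \ref{th:main} and its corollaries.

\section{Potential theory}\label{sec:pot}

The probability space is complete. We write $\br x:=1+|x|$. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants never depend on the target sets or on the finite time sets used below. For a test function $\chi$ we define $\check\chi$ by $\chi(t)=\int e^{\ii\tau\cdot t}\check\chi(\tau)\,d\tau$.

\subsection{Energy and capacity}\label{sec:energy}

Let $\Gamma_v$ be the centered Gaussian density on $\R^d$ with covariance $vI$, and let
\[
\rho(s,t):=\Bigl(\sum_{\ell=1}^N|s_\ell-t_\ell|^{2H_\ell}\Bigr)^{1/2}.
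\]
For a finite measure $\mu$ on $\R^{Nk}\times\R^{dk}$ and $\lambda>0$, define
\begin{equation}\label{eq:energy}
\En_\lambda(\mu):=\sup_{\varepsilon>0}\iint\prod_{i=1}^k\Gamma_{\varepsilon+\lambda\rho(s^i,t^i)^2}(x_i-y_i)\,\mu(d\bs\,dx)\,\mu(d\bt\,dy).
\end{equation}
We set $\En:=\En_1$ and
\[
\Capa(G):=\sup_{\mu\in\mathcal M(G)}1/\En(\mu).
\]
The energy is increasing in $\mu$ and lower semicontinuous under weak convergence. Restricting a measure to a piece of largest mass shows that, for compact sets,
\begin{equation}\label{eq:union}
\Capa(G_1\cup\dots\cup G_n)\le n^2\max_j\Capa(G_j).
\end{equation}

For $k=1$ and $H_\ell=1/2$, this is a regularized form of thermal capacity. Lee and Xiao \cite{LX}, extending Khoshnevisan and Shi \cite{KS}, used thermal capacity to estimate the probability that one Brownian sheet hits a product set. In that setting they also proved a version of the next lemma.

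\begin{lemma}\label{le:scale}
We have $\En_\lambda(\mu)=(2\pi)^{-dk}\int_{\R^{dk}}\Lambda_\lambda(\mu;\xi)\,d\xi$, where
\[
\Lambda_\lambda(\mu;\xi):=\iint\exp\Bigl(\ii\xi\cdot(x-y)-\frac\lambda2\sum_{i=1}^k|\xi_i|^2\rho(s^i,t^i)^2\Bigr)\mu(d\bs\,dx)\,\mu(d\bt\,dy)\ge0 .
\]
For each fixed $\lambda$, we have $\En_\lambda(\mu)\asymp\En(\mu)$ uniformly in $\mu$.
\end{lemma}

\begin{proof}
Let $q_\ell(v;\cdot)$ be the stable density with characteristic function $\exp(-v|u|^{2H_\ell}/2)$. Since $2H_\ell<2$, the classical bounds on symmetric stable densities give
\begin{equation}\label{eq:stable}
q_\ell(v;\tau)\asymp h^{-1}\br{\tau/h}^{-1-2H_\ell},\qquad h:=v^{1/(2H_\ell)}.
\end{equation}
If no $\xi_i$ vanishes, then
\begin{equation}\label{eq:Lambda}
\Lambda_\lambda(\mu;\xi)=\int_{\R^{Nk}}|\hat\mu(\tau,\xi)|^2\prod_{i,\ell}q_\ell(\lambda|\xi_i|^2;\tau^i_\ell)\,d\tau .
\end{equation}
Hence $\Lambda_\lambda\ge0$ and $\Lambda_\lambda\asymp\Lambda_1$. The double integral in \eqref{eq:energy} equals $(2\pi)^{-dk}\int e^{-\varepsilon|\xi|^2/2}\Lambda_\lambda\,d\xi$, so monotone convergence completes the proof.
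\end{proof}

\subsection{Fields with comparable covariances}

Let $f:\R^N\to(0,\infty)$ be even and measurable. Let $f_\ell$ be its $\ell$th marginal, obtained by integrating out the other variables. We assume that, for some $p>0$ and all $\sigma,\tau\in\R^N$, $u\in\R$ and $\ell$,
\begin{equation}\label{eq:f}
f(\sigma)\lesssim f(\tau)\prod_{j=1}^N\Bigl(1+\frac{\br{\tau_j}}{\br{\sigma_j}}\Bigr)^p,
\qquad f_\ell(u)\asymp\br u^{-1-2H_\ell}.
\end{equation}
For a finitely supported function $c$ on $\R^N$, put
\[
\hat c(\tau):=\sum_tc(t)e^{\ii\tau\cdot t},\qquad \|c\|_f^2:=\int|\hat c(\tau)|^2f(\tau)\,d\tau .
\]
Let $Y$ be the stationary centered Gaussian field in $\R^d$ whose coordinates are independent and have spectral density $f$. Thus $\Var(\sum_tc(t)Y^1(t))=\|c\|_f^2$.

\begin{definition}\label{def:adm}
Let $\mathcal O\subseteq\R^N$ be open. A continuous centered Gaussian field $B:\mathcal O\to\R^d$ with i.i.d.\ coordinates is \emph{admissible}, with index $H$, if there is an $f$ as above such that, for each compact $\Theta\subset\mathcal O$,
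\[
\Var\Bigl(\sum_tc(t)B^1(t)\Bigr)\asymp\|c\|_f^2
\]
uniformly over real $c$ with finite support in $\Theta$.
\end{definition}

Fractional Brownian sheets are admissible by Lemma \ref{le:ex} below.

Let $\mathbf T=T_1\times\dots\times T_k$, where each $T_i$ is a finite subset of a translate of $[0,1)^N$. Put $\bY_\bt:=(Y_1(t^1),\dots,Y_k(t^k))$, where the $Y_i$ are independent copies of $Y$. Fix $0<a\le b$. We consider centered Gaussian fields $Z=(Z_\bt)_{\bt\in\mathbf T}$ in $\R^{dk}$ such that
\begin{equation}\label{eq:sand}
a^2\Cov\bY\le\Cov Z\le b^2\Cov\bY
\end{equation}
as quadratic forms on $(\R^{dk})^{\mathbf T}$.

We identify a family $\varphi=(\varphi_\bt)_{\bt\in\mathbf T}$ of nonnegative integrable functions with the measure $\sum_\bt\delta_\bt\otimes\varphi_\bt(x)\,dx$, whose mass we denote by $|\varphi|$. For a family $G=(G_\bt)_{\bt\in\mathbf T}$ of bounded Borel subsets of $\R^{dk}$, let
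\[
\capa(G):=\sup\,|\varphi|^2/\En(\varphi),
\]
where $\varphi$ ranges over the bounded families with $|\varphi|>0$ such that $\varphi_\bt$ vanishes off $G_\bt$. The following comparison principle is the key to the paper.

\begin{theorem}\label{th:comp}
If $Z$ satisfies \eqref{eq:sand} and $G_\bt\subseteq[-M,M]^{dk}$ for all $\bt$, then
\[
\P\{\exists\,\bt\in\mathbf T:\ Z_\bt\in G_\bt\}\asymp\capa(G).
\]
The constants depend only on $f,d,k,a,b$ and $M$.
\end{theorem}

\section{Analysis of the stationary field}\label{sec:stat}

We begin with a standard property of weighted Fourier norms.

\begin{lemma}\label{le:cut}
Uniformly for $\chi$ in a bounded subset of $C_c^\infty(\R^N)$, we have $\|\chi c\|_f\lesssim\|c\|_f$ and $|\sum_t\chi(t)c(t)|\lesssim\|c\|_f$. In particular, if $\Theta_1,\dots,\Theta_k$ are fixed disjoint compact sets and $c_i$ is supported in $\Theta_i$, then
\begin{equation}\label{eq:angle}
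\Bigl\|\sum_ic_i\Bigr\|_f^2\asymp\sum_i\|c_i\|_f^2,\qquad \Bigl|\sum_tc_i(t)\Bigr|\lesssim\|c_i\|_f .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $f(\tau-\sigma)\lesssim\br\sigma^{Np}f(\tau)$ and $1/f(\tau)\lesssim\br\tau^{Np}$. Apply Minkowski's inequality to $\widehat{\chi c}(\tau)=\int\check\chi(\sigma)\hat c(\tau+\sigma)\,d\sigma$, and the Cauchy--Schwarz inequality to $\sum_t\chi(t)c(t)=\int\check\chi\,\hat c$. For \eqref{eq:angle}, take $\chi$ equal to $1$ on $\Theta_i$ and to $0$ on the other sets.
\end{proof}

\begin{lemma}\label{le:ex}
The following fields, with i.i.d.\ coordinates, are admissible:
\begin{enumerate}
\item[(i)] L\'evy's fractional Brownian motion of index $h\in(0,1)$ on $\R^N\setminus\{0\}$, with all $H_\ell=h$;
\item[(ii)] the fractional Brownian sheet of index $H$ on $(0,\infty)^N$;
\item[(iii)] the solution of $\partial_tu=\partial_x^2u+\dot W$, $u(0,\cdot)=0$, on $(0,\infty)\times\R$, where $\dot W$ is space--time white noise, with $H=(1/4,1/2)$.
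\end{enumerate}
\end{lemma}

\begin{proof}
Take $f(\tau)$ to be, respectively,
\[
\br\tau^{-N-2h},\qquad\prod_\ell\br{\tau_\ell}^{-1-2H_\ell},\qquad\bigl(\tau_1^2+(1+\tau_2^2)^2\bigr)^{-1}.
\]
Each of these satisfies \eqref{eq:f}. Let $\chi\in C_c^\infty(\mathcal O)$ equal $1$ on $\Theta$.

(i) The variance is a constant multiple of $\int|\hat c(\tau)-\hat c(0)|^2|\tau|^{-N-2h}d\tau$. Lemma \ref{le:cut} gives $|\hat c(0)|+\sup_{|\tau|\le1}|\nabla\hat c(\tau)|\lesssim\|c\|_f$, and the upper bound follows. Put $c':=c-\hat c(0)\1_{\{0\}}$. The integral is at least $\|c'\|_f^2\gtrsim\|\chi c'\|_f^2=\|c\|_f^2$.

(ii) On a finite grid, both covariance matrices are tensor products of one-parameter covariance matrices. Tensor products preserve the order of positive semidefinite matrices, so (i) with $N=1$ applies.

(iii) The standard deviation of $\sum_tc(t)B^1(t)$ is the norm of $c$ as a functional on the Cameron--Martin space. For $u$, this space consists of the mild solutions $h$ of $(\partial_t-\partial_x^2)h=g\in L^2$ with zero initial value, normed by $\|g\|_2$. For $Y$, the norm is a multiple of $\|(\partial_t-\partial_x^2+1)h\|_2$, and it controls the $L^2$ norms of $h$ and $\partial_xh$. Hence multiplication by any function in $C_c^\infty(\mathcal O)$ maps the second space boundedly into both spaces. Also, $h\mapsto e^{-t}h\1_{\{t>0\}}$ maps the first space boundedly into the second. So multiplication by $\chi$ maps each space boundedly into the other, which proves the claim.
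\end{proof}

The next lemma says that increments at different scales are weakly correlated, and that $Y$ is locally nondeterministic in each coordinate direction. The Fourier argument for the second part goes back to Pitt \cite{Pitt}.

\begin{lemma}\label{le:inc}
\begin{enumerate}
\item[(i)] There is $\theta\in(0,1)$ such that
\[
|\Cov(Y^1(t)-Y^1(s),\,Y^1(t')-Y^1(s'))|\lesssim\rho(s,t)^{1-\theta}\rho(s',t')^{1+\theta}.
\]
\item[(ii)] If $0<u\le1$ and $F$ is a finite subset of $\{s:|s_\ell-t_\ell|\ge u\}$, then
\[
\Var(Y^1(t)\mid Y^1(s),\,s\in F)\gtrsim u^{2H_\ell}.
\]
\end{enumerate}
In particular, $\Var(Y^1(t)-Y^1(s))\asymp\rho(s,t)^2$ on bounded sets.
\end{lemma}

\begin{proof}
(i) Choose $\theta\in(0,1)$ with $(1+\theta)H_\ell\le1$ for all $\ell$, and let $[\tau]:=\max_\ell|\tau_\ell|^{H_\ell}$. Write $\rho=\rho(s,t)$ and $\rho'=\rho(s',t')$. We have
\[
|e^{\ii\tau\cdot t}-e^{\ii\tau\cdot s}|\lesssim1\wedge(\rho[\tau])^{1+\theta},\qquad\int_{[\tau]>R}f\lesssim R^{-2}\quad(R>0).
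\]
So the absolute value of the covariance is at most a constant times
\[
\sum_{n\in\mathbf Z}\bigl(1\wedge(\rho2^n)^{1+\theta}\bigr)(\rho'2^n)^{1+\theta}4^{-n}\lesssim\rho^{1-\theta}(\rho')^{1+\theta}.
\]

(ii) We must bound $\int|P|^2f$ from below, where $P(\tau)=1-\sum_{s\in F}c(s)e^{\ii\tau\cdot(s-t)}$. Write $\tau=(\tau_\ell,\tau')$, and take $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. For every $\tau'$,
\[
\int P(\tau_\ell,\tau')\,u\check\psi(u\tau_\ell)\,d\tau_\ell=1 .
\]
By \eqref{eq:f}, $f(1/u,\tau')\lesssim\br{u\tau_\ell}^pf(\tau_\ell,\tau')$. The Cauchy--Schwarz inequality therefore gives $\int|P|^2f\,d\tau_\ell\gtrsim u^{-1}f(1/u,\tau')$. Integrating over $\tau'$ gives the lower bound $u^{-1}f_\ell(1/u)\asymp u^{2H_\ell}$.
\end{proof}

As in the potential theory of additive L\'evy processes \cite{KXZ}, it is convenient to start our fields from Lebesgue measure. For a field $Z$ on $\mathbf T$ and nonnegative $\varphi_\bt\in L^1\cap L^2$, put
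\[
\En_Z(\varphi):=\int\E\Bigl[\Bigl(\sum_\bt\varphi_\bt(z+Z_\bt)\Bigr)^2\Bigr]dz
=\sum_{\bs,\bt}\int\varphi_\bs(x)\,\E\varphi_\bt(x+Z_\bt-Z_\bs)\,dx<\infty.
\]

\begin{lemma}\label{le:en}
If $Z$ satisfies \eqref{eq:sand}, then $\En_Z(\varphi)\asymp\En(\varphi)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal matrix with blocks $\rho(s^i,t^i)^2I_d$. By Lemma \ref{le:inc} there are constants $\lambda_1,\lambda_2>0$ with $\lambda_1\Delta\le\Cov(Z_\bt-Z_\bs)\le\lambda_2\Delta$. Comparing densities on the range of $\Delta$, we see that the law of $Z_\bt-Z_\bs$ lies between constant multiples of $\mathcal N(0,\lambda_1\Delta)$ and $\mathcal N(0,\lambda_2\Delta)$. By Plancherel's formula, $\En_{\lambda_1}(\varphi)\lesssim\En_Z(\varphi)\lesssim\En_{\lambda_2}(\varphi)$. Now apply Lemma \ref{le:scale}.
\end{proof}

For the rest of this section, $k=1$ and $T\subset[0,1)^N$ is finite. The \emph{boxes of level} $j\ge0$ are the half-open dyadic boxes in $[0,1)^N$ with sides $2^{-\lfloor j/H_\ell\rfloor}$. For two boxes of level $j\ge1$, write $I\sim I'$ if their closures are disjoint but the closures of their parents meet. This Whitney decomposition has three properties.
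\begin{itemize}
\item Each pair $s\ne t$ belongs to exactly one product $I\times I'$ with $I\sim I'$.
\item Each box is related to a bounded number of boxes.
\item To each pair $I\sim I'$ of level $j$ we can assign a \emph{direction} $e=(\ell,\pm)$ such that
\begin{equation}\label{eq:whit}
\pm(t_\ell-s_\ell)\ge2^{-j/H_\ell}\quad\text{and}\quad\rho(s,t)\asymp2^{-j}\qquad(s\in I,\ t\in I').
\end{equation}
\end{itemize}
For a box $I$ of level $j$, let $\osc_I$ be the maximum of $2^j|Y(t)-Y(s)|$ over $s\in I\cap T$ and over the $t\in T$ that lie in $I$ or in a box related to $I$. It is zero if $I\cap T$ is empty.

\begin{lemma}\label{le:osc}
There is a constant $L$ such that the variables $\eta_I:=\1_{\{\osc_I>L\}}-\frac14$ satisfy
\[
\E\bigl[(1+\osc_I)^d(\eta_{I_1}+\dots+\eta_{I_n})_+^3\bigr]\lesssim1
\]
for all $n$, all boxes $I$, and all boxes $I_1,\dots,I_n$ of distinct levels.
\end{lemma}

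\begin{proof}
We use Dudley's entropy bound and Gaussian concentration \cite[Theorems 1.3.3 and 2.1.1]{AT}. The latter says that a maximum of centered jointly Gaussian variables with variances at most $v$ exceeds its mean by $x$ with probability at most $e^{-x^2/(2v)}$.

A set of $\rho$-diameter $O(2^{-j})$ is covered by $O(\varepsilon^{-Q})$ balls of radius $\varepsilon2^{-j}$. Hence $\E\osc_I\lesssim1$. By concentration, each moment of $\osc_I$ is bounded uniformly in $I$.

Let $j_i$ be the level of $I_i$. The sum $\sum_i\osc_{I_i}$ is the maximum of the Gaussian variables $\sum_i2^{j_i}u_i\cdot(Y(t_i)-Y(s_i))$ over unit vectors $u_i$ and certain pairs with $\rho(s_i,t_i)\lesssim2^{-j_i}$. By Lemma \ref{le:inc}(i), their variances are at most $C\sum_{i,i'}2^{-\theta|j_i-j_{i'}|}\lesssim n$. Thus, for large $L$,
\[
\P\Bigl\{\sum_i\eta_{I_i}>0\Bigr\}\le\P\Bigl\{\sum_i\osc_{I_i}>Ln/4\Bigr\}\le e^{-n}.
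\]
It follows that $\E[(\sum_i\eta_{I_i})_+^6]\le n^6e^{-n}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $\m:=\P\otimes dz$ on $\Omega\times\R^d$, and let $X_t(\omega,z):=z+Y(t)(\omega)$. For $g\ge0$ on $\Omega\times\R^d$, define
\[
\Pi_tg(x):=\E\,g(\cdot,x-Y(t)),\qquad \mathsf E_tg:=(\Pi_tg)(X_t).
\]
Translation invariance gives, for Borel $F\ge0$,
\begin{equation}\label{eq:dual}
\int gF(X_t)\,d\m=\int\Pi_tg(x)F(x)\,dx .
\end{equation}
So $\mathsf E_t$ is the conditional expectation given $X_t$ under $\m$. It preserves integrals and is a contraction in $L^2(\m)$.

The next inequality will bound the energy of a hitting distribution, in the spirit of Fitzsimmons and Salisbury \cite{FS}. It plays the role that Cairoli's inequality has in \cite{KS,DKNWX}. We use scales of small oscillation as a substitute for the Markov property. That idea is due to Talagrand \cite{Tal}, and it was used in \cite{DLMX} to rule out multiple points of Gaussian fields in critical dimensions.

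\begin{proposition}\label{pr:max}
For all nonnegative $g_t\in L^1(\m)\cap L^2(\m)$,
\[
\Bigl\|\sum_{t\in T}\mathsf E_tg_t\Bigr\|_{L^2(\m)}\lesssim\Bigl\|\sum_{t\in T}g_t\Bigr\|_{L^2(\m)} .
\]
\end{proposition}

\begin{proof}
All norms are in $L^2(\m)$. Put $\varphi_t:=\Pi_tg_t$ and $J:=\sum_t\varphi_t(X_t)$. The left side is $\|J\|$, and $\|J\|^2=\En_Y(\varphi)<\infty$.

\emph{Step 1: a dyadic form of the energy.} With $\sigma_{st}^2:=\Var(Y^1(t)-Y^1(s))$,
\[
\|J\|^2=\sum_s\int\varphi_s^2+\sum_{s\ne t}\iint\varphi_s(x)\varphi_t(y)\Gamma_{\sigma_{st}^2}(x-y)\,dx\,dy .
\]
For $|x|>R\sigma$ we have $\Gamma_{\sigma^2}(x)\le2^de^{-3R^2/8}\Gamma_{4\sigma^2}(x)$. Moreover, $\En_{2Y}(\varphi)\lesssim\En_Y(\varphi)$ by Lemma \ref{le:en}. So for a large constant $R$, the regions $|x-y|>R\sigma_{st}$ contribute at most $\frac12\|J\|^2$. Choose $R'$ such that $R\sigma_{st}\le R'2^{-j}$ for all pairs as in \eqref{eq:whit}.

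A \emph{cell} of level $j\ge1$ is a product $v=I\times q$ of a box of level $j$ and a half-open dyadic cube $q\subset\R^d$ of side $2^{-j}$. Put
\[
|v|:=2^{-jd},\qquad \eta_v:=\eta_I,\qquad a_v:=\frac1{|v|}\sum_{t\in I\cap T}\int_q\varphi_t .
\]
For $v'=I'\times q'$, write $v\sim v'$ if $I\sim I'$ and $\operatorname{dist}(q,q')\le R'2^{-j}$. The sets $v\times v'$ with $v\sim v'$ are disjoint and cover the remaining regions. On each of them, $\Gamma_{\sigma_{st}^2}(x-y)\asymp1/|v|$. Therefore
\[
\|J\|^2\asymp\sum_s\int\varphi_s^2+\sum_{v\sim v'}|v|a_va_{v'} .
\]
We assign each pair to its heavier member. Let
\[
w_v:=\max\{a_{v'}:\ v'\sim v,\ a_{v'}\le a_v\},
\]
with $w_v:=0$ if there is no such $v'$. Each cell is related to boundedly many cells, and $w_v\le a_v$. Hence
\begin{equation}\label{eq:dy}
\|J\|^2\asymp\sum_s\int\varphi_s^2+\sum_v|v|a_vw_v,\qquad\sum_v|v|w_v^2\lesssim\|J\|^2 .
\end{equation}
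When $w_v>0$, fix a maximizer $v'$. Let $w_v^e:=w_v$ if the pair $(I,I')$ has direction $e$, and $w^e_v:=0$ in all other cases. Define
\[
U^e_s(x):=\sum_{v\ni(s,x)}w^e_v,\qquad \Xi^e:=\max_{s\in T}\Bigl(\sum_{v\ni(s,X_s)}w_v^e\eta_v\Bigr)_+ .
\]
Only finitely many levels contribute, because $T$ is finite.

\emph{Step 2: $\|\Xi^e\|\lesssim\|J\|$.} For $\lambda>0$ let
\[
S_\lambda:=\max_{s\in T}\Bigl(\sum_{v\ni(s,X_s),\ w_v^e>\lambda}\eta_v\Bigr)_+ .
\]
Then $\Xi^e\le\int_0^\infty S_\lambda\,d\lambda$, and $4S_\lambda$ is an integer. The Lebesgue measure of $A_n:=\{\lambda:4S_\lambda\ge n\}$ satisfies $|A_n|^2\le2\int_{A_n}\lambda\,d\lambda$. Thus
\begin{equation}\label{eq:layer}
(\Xi^e)^2\le\Bigl(\sum_{n\ge1}|A_n|\Bigr)^2\lesssim\sum_{n\ge1}n^2|A_n|^2\lesssim\int_0^\infty S_\lambda^3\,\lambda\,d\lambda .
\end{equation}
By considering the smallest cell in a sum that attains $S_\lambda$, we get
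\[
S_\lambda^3\le\sum_{v=I\times q:\ w_v^e>\lambda}\1_{\{X_s\in q\text{ for some }s\in I\cap T\}}\Bigl(\sum_{u\supseteq v,\ w_u^e>\lambda}\eta_u\Bigr)_+^3 .
\]
The inner sum runs over a deterministic set of cells of distinct levels, and it does not depend on $z$. The integral of the indicator in $z$ is at most $C|v|(1+\osc_I)^d$. Lemma \ref{le:osc} now gives
\[
\int S_\lambda^3\,d\m\lesssim\sum_{v:\,w_v^e>\lambda}|v| .
\]
By \eqref{eq:layer} and \eqref{eq:dy}, $\|\Xi^e\|^2\lesssim\sum_v|v|w_v^2\lesssim\|J\|^2$.

\emph{Step 3: $\|\max_sU_s^e(X_s)\|\lesssim\|J\|$.} For $e=(\ell,\pm)$, let $\F^e_s$ be generated by the $Y(t)$ with $t\in T$ and $\pm(t_\ell-s_\ell)\le0$. For fixed $e$, these $\sigma$-algebras are totally ordered by inclusion.

Fix $z\in\R^d$ and $s\in T$. Let $v=I\times q$ be a cell of level $j$ with $s\in I$ and $w_v^e>0$. Let $v'=I'\times q'$ be the chosen maximizer, and let $t\in I'\cap T$. Given $\F_s^e$, the increment $Y(t)-Y(s)$ is Gaussian with some mean $m$ and covariance $\sigma^2I_d$. By \eqref{eq:whit} and Lemma \ref{le:inc}, $\sigma\asymp2^{-j}$. We claim that, on the $\F^e_s$-measurable event $\{X_s\in q\}$,
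\[
\E[\varphi_t(X_t)\mid\F_s^e]\ge c\,\bigl(1-2\P\{\osc_I>L\mid\F_s^e\}\bigr)\frac1{|v|}\int_{q'}\varphi_t .
\]
If $|m|\le L2^{-j}$, then the conditional density of $X_t$ is at least $c/|v|$ on $q'$, which gives the claim. If $|m|>L2^{-j}$, then $\P\{\osc_I>L\mid\F^e_s\}\ge\frac12$ by symmetry, so the right side is not positive.

The factor in parentheses equals $\E[\frac12-2\eta_v\mid\F_s^e]$. Sum over $t\in I'\cap T$, and then over the cells $v\ni(s,X_s)$ with $w_v^e>0$. The corresponding boxes $I'$ are disjoint, so
\[
\E[J\mid\F_s^e]\ge\frac c2\,U^e_s(X_s)-2c\,\E[\Xi^e\mid\F^e_s].
\]
Apply Doob's $L^2$ inequality for each $z$, and integrate over $z$. This gives $\|\max_sU^e_s(X_s)\|\lesssim\|J\|+\|\Xi^e\|\lesssim\|J\|$.

\emph{Step 4: conclusion.} Let $F_s:=\varphi_s+\sum_eU_s^e$. We have $\|\max_s\varphi_s(X_s)\|^2\le\sum_s\int\varphi_s^2\le\|J\|^2$. Together with Step 3, this gives $\|\max_sF_s(X_s)\|\lesssim\|J\|$. By \eqref{eq:dy} and \eqref{eq:dual},
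\[
\|J\|^2\lesssim\sum_s\int\varphi_sF_s\,dx=\int\sum_sg_sF_s(X_s)\,d\m\lesssim\Bigl\|\sum_sg_s\Bigr\|\,\|J\| . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:comp}}\label{sec:comp}

For a family $G=(G_\bt)$ of bounded Borel sets, define
\[
V_Z(G):=\int_{\R^{dk}}\P\{\exists\,\bt\in\mathbf T:\ z+Z_\bt\in G_\bt\}\,dz<\infty .
\]
In the first three steps we prove that $V_Z(G)\asymp\capa(G)$, with constants that do not depend on the size or location of the sets $G_\bt$.

\emph{Step 1: a lower bound.} Let $\varphi_\bt$ vanish off $G_\bt$. The sum $\sum_\bt\varphi_\bt(z+Z_\bt)$ has integral $|\varphi|$ under $\P\otimes dz$, and it vanishes off the hitting event. The Cauchy--Schwarz inequality gives $|\varphi|^2\le V_Z(G)\En_Z(\varphi)$. By Lemma \ref{le:en},
\begin{equation}\label{eq:low}
\capa(G)\lesssim V_Z(G)\qquad\text{for every $Z$ that satisfies \eqref{eq:sand}.}
\end{equation}

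\emph{Step 2: an upper bound for independent copies.} Work on $(\Omega\times\R^d)^k$ with the measure $\m^{\otimes k}$. Let $\mathsf E^{(i)}_t$ be the operator $\mathsf E_t$ acting on the $i$th factor. Proposition \ref{pr:max} tensorizes: for nonnegative $g_\bt\in L^1\cap L^2$,
\begin{equation}\label{eq:tensor}
\Bigl\|\sum_{\bt\in\mathbf T}\mathsf E^{(1)}_{t^1}\cdots\mathsf E^{(k)}_{t^k}g_\bt\Bigr\|_2\lesssim\Bigl\|\sum_{\bt\in\mathbf T}g_\bt\Bigr\|_2 .
\end{equation}
Indeed, apply the proposition in the first factor to the functions $\sum_{t^2,\dots,t^k}\mathsf E^{(2)}_{t^2}\cdots\mathsf E^{(k)}_{t^k}g_\bt$, indexed by $t^1$. This removes the operators $\mathsf E^{(1)}$. Then repeat in the other factors.

Order $\mathbf T$ arbitrarily. Let $g_\bt$ be the indicator that $\bt$ is the first index with $z+\bY_\bt\in G_\bt$, and let $\varphi_\bt(x):=\E g_\bt(\cdot,x-\bY_\bt)$. Then $0\le\varphi_\bt\le\1_{G_\bt}$ and $|\varphi|=V_\bY(G)$. Inequality \eqref{eq:tensor} reads $\En_\bY(\varphi)\lesssim V_\bY(G)$. By Lemma \ref{le:en}, $V_\bY(G)\lesssim\capa(G)$. Constant multiples of $f$ also satisfy \eqref{eq:f}, so the same argument gives
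\begin{equation}\label{eq:up}
V_{a\bY}(G)+V_{b\bY}(G)\lesssim\capa(G).
\end{equation}

\emph{Step 3: an upper bound for $Z$.} By \eqref{eq:sand}, there are centered Gaussian fields $R$ and $R'$ on $\mathbf T$, independent of each other and of $\bY$, with
\[
\Cov R=\Cov Z-a^2\Cov\bY,\qquad\Cov R'=b^2\Cov\bY-\Cov Z .
\]
Then $a\bY+R$ has the law of $Z$, and $a\bY+R+R'$ has the law of $b\bY$. Moreover, $a\bY+R'$ satisfies \eqref{eq:sand}. Hence \eqref{eq:up} and \eqref{eq:low} give
\[
V_{a\bY}(G')\lesssim V_{a\bY+R'}(G')
\]
for every family $G'$ of bounded Borel sets. Condition on $R$ and apply this to $G-R:=(G_\bt-R_\bt)_\bt$. We obtain
\[
V_Z(G)=\E\,V_{a\bY}(G-R)\lesssim\E\,V_{a\bY+R'}(G-R)=V_{b\bY}(G)\lesssim\capa(G).
\]

\emph{Step 4: probabilities.} By \eqref{eq:sand} and the second part of \eqref{eq:angle}, there is a constant $\varepsilon>0$ such that
\[
\Var\Bigl(\sum_\bt c_\bt\cdot Z_\bt\Bigr)\ge\varepsilon^2\Bigl|\sum_\bt c_\bt\Bigr|^2\qquad(c_\bt\in\R^{dk}).
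\]
So we may write $Z_\bt=\varepsilon\zeta+Z^\circ_\bt$, where $\zeta$ is standard normal in $\R^{dk}$ and independent of the Gaussian field $Z^\circ$. The fields $Z$ and $Z^\circ$ have the same increments, so $V_{Z^\circ}=V_Z$ and $\En_{Z^\circ}=\En_Z$. Since $\varepsilon\zeta$ has a bounded density,
\[
\P\{\exists\,\bt:Z_\bt\in G_\bt\}\lesssim V_Z(G)\lesssim\capa(G),\qquad
\E\Bigl[\Bigl(\sum_\bt\varphi_\bt(Z_\bt)\Bigr)^2\Bigr]\lesssim\En_Z(\varphi)\lesssim\En(\varphi).
\]
The density of $Z_\bt$ is bounded below on $[-M,M]^{dk}$, uniformly in $\bt$. Hence $\E\sum_\bt\varphi_\bt(Z_\bt)\gtrsim|\varphi|$ when each $\varphi_\bt$ vanishes off $G_\bt$. By the Cauchy--Schwarz inequality, the hitting probability is at least a constant times $|\varphi|^2/\En(\varphi)$. Take the supremum over $\varphi$. \qed

\section{Proofs of Theorem \ref{th:main} and its corollaries}\label{sec:main}

In this section $B$ is any admissible field on an open set $\mathcal O$.

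\begin{proof}[Proof of Theorem \ref{th:main}]
By Choquet's capacitability theorem, the probability that a random closed set hits a Borel set is the supremum of the probabilities that it hits compact subsets. The capacity has the same inner regularity by definition. It therefore suffices to prove $p_B(G)\asymp\Capa(G)\asymp p_W(G)$ for compact $G\subseteq K$.

Cover $K$ by finitely many sets $\boldsymbol\Theta\times[-M,M]^{dk}$, where $\boldsymbol\Theta=\Theta_1\times\dots\times\Theta_k$ and the $\Theta_i\subset\mathcal O$ are disjoint closed cubes of side less than $1$. Their projections on the axes may overlap. By \eqref{eq:union}, we may assume that $G$ lies in one such set.

Let $Z_\bt$ be either $(B(t^1),\dots,B(t^k))$ or $(W_1(t^1),\dots,W_k(t^k))$, and let $p$ be the corresponding hitting probability. In each of the $d$ coordinates, a linear functional of $Z$ is described by functions $c_i$ with finite support in $\Theta_i$. Its variance is comparable to $\|\sum_ic_i\|_f^2$ in the first case, and to $\sum_i\|c_i\|_f^2$ in the second. For $\bY$ it equals $\sum_i\|c_i\|_f^2$. By \eqref{eq:angle}, $Z$ satisfies \eqref{eq:sand} on all finite product sets in $\boldsymbol\Theta$, with the same $a$ and $b$.

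Choose increasing finite product sets $\mathbf T_n$ whose union is dense in $\boldsymbol\Theta$. For $0<\varepsilon<1$, let $G^\varepsilon$ be the open $\varepsilon$-neighborhood of $G$ in $\boldsymbol\Theta\times\R^{dk}$, and let $G^{\varepsilon,n}$ be the family of its sections over $\mathbf T_n$. Path continuity, compactness and Theorem \ref{th:comp} give
\begin{equation}\label{eq:approx}
p(G^\varepsilon)\asymp\sup_n\capa(G^{\varepsilon,n}),\qquad p(G^\varepsilon)\downarrow p(G)\quad(\varepsilon\downarrow0).
\end{equation}

Suppose that $p(G)>0$. By \eqref{eq:approx}, each $G^\varepsilon$ carries a probability measure of energy at most $C/p(G)$. A weak limit point as $\varepsilon\downarrow0$ is carried by $G$ and satisfies the same bound. Hence $p(G)\lesssim\Capa(G)$.

Conversely, let $\mu\in\mathcal M(G)$. Let $\mu_n$ be its image when $\bt$ is moved to a nearest point of $\mathbf T_n$. Let $\varphi^n$ be the convolution of $\mu_n$, in the space variable, with a smooth probability density $\psi$ supported in the ball of radius $\varepsilon/2$. For large $n$, $\varphi^n$ is carried by $G^{\varepsilon,n}$. By Lemma \ref{le:scale} and dominated convergence,
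\[
\En(\varphi^n)=\frac1{(2\pi)^{dk}}\int|\hat\psi|^2\Lambda_1(\mu_n;\xi)\,d\xi\longrightarrow\frac1{(2\pi)^{dk}}\int|\hat\psi|^2\Lambda_1(\mu;\xi)\,d\xi\le\En(\mu).
\]
So \eqref{eq:approx} gives $p(G)\gtrsim1/\En(\mu)$, as required.
\end{proof}

To prove the corollaries, we first integrate out the time variables. Fix a pattern $\Pat$. For each $\ell$, the equalities $t^i_\ell=t^j_\ell$ partition $\{1,\dots,k\}$ into blocks $b$. Let $u_{\ell,b}$ be the common value of $t^i_\ell$ for $i\in b$. In the coordinates $(u_{\ell,b})$, the pattern is an open set. Put $\xi_b:=(\xi_i)_{i\in b}$ and
\[
\Phi_\Pat(\xi):=\prod_{(\ell,b)}\br{\xi_b}^{-1/H_\ell}.
\]
The next lemma is analogous to the projection theorem for capacities in \cite{Kslices}.

\begin{lemma}\label{le:proj}
Let $E\subset\Pat$ be compact, and let $\mu$ be a probability measure on $E\times\R^{dk}$ with spatial marginal $\nu$. Then, with a constant that depends on $E$,
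\[
\int|\hat\nu(\xi)|^2\Phi_\Pat(\xi)\,d\xi\lesssim\En(\mu).
\]
The reverse inequality holds if $E$ is a cube in the coordinates $(u_{\ell,b})$ and $\mu$ is the product of the uniform distribution on $E$ and $\nu$.
\end{lemma}

\begin{proof}
If $\bs,\bt\in\Pat$ have coordinates $u,u'$, then
\[
\sum_i|\xi_i|^2\rho(s^i,t^i)^2=\sum_{(\ell,b)}|\xi_b|^2|u_{\ell,b}-u'_{\ell,b}|^{2H_\ell}.
\]
For the product measure, direct integration gives $\Lambda_1(\mu;\xi)\lesssim|\hat\nu(\xi)|^2\Phi_\Pat(\xi)$. For general $\mu$ and almost every $\xi$, we have as in \eqref{eq:Lambda}
\[
\Lambda_1(\mu;\xi)=\int|\hat\mu(\tau,\xi)|^2\prod_{(\ell,b)}q_\ell(|\xi_b|^2;\tau_{\ell,b})\,d\tau,
\]
where $\tau$ is now dual to $u$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on a symmetric interval that contains all coordinates of points of $E$. Put $h_{\ell,b}:=|\xi_b|^{1/H_\ell}$ and $h'_{\ell,b}:=1\wedge h_{\ell,b}$. Since $\prod\chi(h'_{\ell,b}u_{\ell,b})=1$ on $E$,
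\[
\hat\nu(\xi)=\int\hat\mu(\tau,\xi)\prod_{(\ell,b)}\frac{\check\chi(\tau_{\ell,b}/h'_{\ell,b})}{h'_{\ell,b}}\,d\tau .
\]
By \eqref{eq:stable}, each factor satisfies (we drop the subscripts on $h$ and $h'$)
\[
\int_\R\frac{|\check\chi(\tau/h')|^2}{(h')^2\,q_\ell(|\xi_b|^2;\tau)}\,d\tau\lesssim\frac h{h'}\asymp\br{\xi_b}^{1/H_\ell}.
\]
The Cauchy--Schwarz inequality gives $|\hat\nu(\xi)|^2\Phi_\Pat(\xi)\lesssim\Lambda_1(\mu;\xi)$. Integrate over $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:pattern}]
If $\nu$ is the image of $\sigma$ under $x\mapsto(x,\dots,x)$, then $\hat\nu(\xi)=\hat\sigma(\xi_1+\dots+\xi_k)$. By Theorem \ref{th:main} and Lemma \ref{le:proj}, the probability in the corollary is positive if and only if some $\sigma\in\mathcal M(A)$ satisfies
\begin{equation}\label{eq:crit}
\int_{\R^d}|\hat\sigma(y)|^2\Psi(y)\,dy<\infty,\qquad\text{where }\Psi(y):=\int_{\xi_1+\dots+\xi_k=y}\Phi_\Pat(\xi).
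\end{equation}
The last integral is taken with respect to Lebesgue measure in any $k-1$ of the variables. We estimate it by power counting.

Suppose that $\delta(S)\le0$ for some $S$. Then $|S|\ge2$. On the region where $|\xi_i|\le1$ for all $i\notin S$, we have $\Phi_\Pat(\xi)\gtrsim\br\xi^{-(|S|-1)d}$, and $(|S|-1)d$ real variables remain free. So $\Psi\equiv\infty$, and \eqref{eq:crit} fails.

Now let $\gamma>0$. We claim that
\begin{equation}\label{eq:Psi}
\Psi(y)\asymp2^{-\gamma n}(1+n)^{r-1}\qquad\text{when }2^n\le\br y<2^{n+1}.
\end{equation}
For the upper bound, split the integral according to the order of the $|\xi_i|$. After relabeling, assume that $|\xi_1|\ge\dots\ge|\xi_k|$, and integrate over $\xi_2,\dots,\xi_k$. Define $n_i$ by $2^{n_i}\le\br{\xi_i}<2^{n_i+1}$. Put $n_{k+1}:=0$, $m_i:=n_i-n_{i+1}\ge0$ and $S_i:=\{1,\dots,i\}$. Then $\br{\xi_b}\asymp2^{n_{\min b}}$, and $n_{\min b}$ is the sum of those $m_i$ for which $b$ meets $S_i$. The region with given $(m_i)$ has volume at most a constant times $2^{d(n_2+\dots+n_k)}=2^{d\sum_i(i-1)m_i}$. Its contribution is therefore at most a constant times
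\begin{equation}\label{eq:count}
2^{-\sum_im_i\delta(S_i)}=2^{-\gamma n_1}\prod_i2^{-m_i(\delta(S_i)-\gamma)} .
\end{equation}
At most $r$ of the sets $S_i$ are minimizers. So the sum of \eqref{eq:count} over the $(m_i)$ with a given total $n_1$ is $O(2^{-\gamma n_1}(1+n_1)^{r-1})$. Since $|y|\le k|\xi_1|$, only $n_1\ge n-C$ occurs, and the upper bound follows.

For the lower bound, relabel so that $r$ of the sets $S_i$ are minimizers. Take nonnegative integers $m_i$ with sum $n$ that vanish at all other indices, and put $n_i:=m_i+\dots+m_k$. There are at least $c(1+n)^{r-1}$ choices. The corresponding regions $\{2^{n_i}\le\br{\xi_i}<2^{n_i+1}\text{ for }i\ge2\}$ are disjoint. On each of them $\br{\xi_1}\lesssim2^n$, so the computation that led to \eqref{eq:count} bounds its contribution below by $c2^{-\gamma n}$. This proves \eqref{eq:Psi}.

Put $c_j:=2^{-\gamma j}(1+j)^{r-1}$. Splitting the sums at $2^j\approx\br y$ and $2^j\approx1/|x|$, respectively, we find that
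\[
\Psi(y)\asymp\sum_{j\ge0}c_je^{-4^{-j}|y|^2/2},\qquad \sum_{j\ge0}c_j\Gamma_{4^{-j}}(x)\asymp\kappa_\Pat(x)\quad\text{for bounded }x.
\]
Parseval's identity, applied term by term, gives
\begin{equation}\label{eq:pars}
\int|\hat\sigma|^2\Psi\asymp\mathrm I_{\kappa_\Pat}(\sigma)
\end{equation}
uniformly over the $\sigma$ supported in a fixed bounded set. This proves the criterion. Finally, $\kappa_\Pat$ is locally integrable, so the uniform distribution on a cube has finite energy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:two}]
\emph{Upper bound.} Following the polar decomposition of \cite{PP}, we split $A$ into a part of small capacity and a part without multiple points.

Let $\Pat_0$ be the pattern with no common coordinates. For this pattern, $\delta(S)=d-|S|(d-Q)$, and $\kappa_{\Pat_0}=\kappa^k$ when $k(d-Q)<d$. Since $\Phi_\Pat\ge\Phi_{\Pat_0}$ for every pattern $\Pat$, criterion \eqref{eq:crit} has two consequences. If $k(d-Q)\ge d$, there are a.s.\ no $k$-multiple points, and we are done. Otherwise, a Borel set that carries no compactly supported probability measure of finite $\kappa^k$-energy a.s.\ contains no $k$-multiple point.

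Let $h\ge0$ be the Bessel kernel on $\R^d$ with $\hat h(\xi)=(1+|\xi|^2)^{-Q/4}$. By \eqref{eq:pars} with $k=1$, we have $\|h*\sigma\|_2^2\asymp\mathrm I_\kappa(\sigma)$ for measures on $[-M,M]^d$. Consider the set
\[
\{h*\sigma:\ \sigma\in\mathcal M(A),\ \mathrm I_{\kappa^k}(\sigma)<\infty\}\subset L^2(\R^d).
\]
It is convex by \eqref{eq:pars} for $\Pat_0$, and we may assume that it is nonempty. Let $u\ge0$ be the element of least norm in its closure. Then $\|u\|_2^{-2}$ is comparable to the supremum in the corollary. For each $\sigma$ as in the last display, minimality gives
\[
\int h*u\,d\sigma=\int u\,(h*\sigma)\,dx\ge\|u\|_2^2 .
\]
Let $A_1:=\{x\in A:h*u(x)\ge\|u\|_2^2\}$. The set $A\setminus A_1$ carries no such $\sigma$, so it a.s.\ contains no $k$-multiple point. Every $\sigma\in\mathcal M(A_1)$ satisfies $\|h*\sigma\|_2\ge\|u\|_2$, by the Cauchy--Schwarz inequality. Theorem \ref{th:main} and Lemma \ref{le:proj}, with $k=1$, now give
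\[
\P\{M_k(\Theta)\cap A\ne\varnothing\}\le\P\{B(\Theta)\cap A_1\ne\varnothing\}\lesssim\|u\|_2^{-2}.
\]

\emph{Lower bound.} Let $\sigma\in\mathcal M(A)$ have finite $\kappa^k$-energy. We count multiple points whose times are close together. For small $R>0$, the box $\Theta$ contains a number of order $R^{-Q}$ of the boxes $z+\prod_\ell[0,R^{1/H_\ell}]$ with $z\in\prod_\ell R^{1/H_\ell}\mathbf Z$. For each of them, let $\lambda_z$ be the uniform distribution on $\Theta_{z,1}\times\dots\times\Theta_{z,k}$, where
\[
\Theta_{z,i}:=z+\prod_{\ell=1}^NR^{1/H_\ell}\Bigl[\frac{2i-1}{2k},\frac{2i}{2k}\Bigr].
\]
For $0<\varepsilon\le R^2$, set
\[
J_\varepsilon:=R^{Q+(k-1)d}\sum_z\iint\prod_{i=1}^k\Gamma_\varepsilon(B(t^i)-x)\,\lambda_z(d\bt)\,\sigma(dx).
\]

The expectation of the product is the density at $(x,\dots,x)$ of the vector $(B(t^i))_i$, after independent $\mathcal N(0,\varepsilon I)$ noise is added to each entry. Let $\Sigma$ be the $k\times k$ covariance matrix of the first coordinates of the perturbed entries. Subtracting the first entry from the others and using Hadamard's inequality gives $\det\Sigma\lesssim R^{2(k-1)}$. By Lemma \ref{le:cut}, $\Sigma\ge c\1\1^\top$, so $\1^\top\Sigma^{-1}\1\lesssim1$. The density is thus at least $cR^{-(k-1)d}$, and $\E J_\varepsilon\gtrsim1$.

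For the second moment, take $\bs$ and $\bt$ in the supports of $\lambda_z$ and $\lambda_{z'}$. Let $\Sigma$ now be the corresponding $2k\times2k$ matrix, and put $\rho_i^2:=\rho(s^i,t^i)^2+\varepsilon$. The difference of the perturbed entries at $s^i$ and $t^i$ has variance $O(\rho_i^2)$. Hence the joint density at $(x,\dots,x,y,\dots,y)$ is at most
\begin{equation}\label{eq:dens}
C(\det\Sigma)^{-d/2}\prod_{i=1}^k\exp(-c|x-y|^2/\rho_i^2).
\end{equation}
We write $\det\Sigma$ as a product of conditional variances. Lemma \ref{le:inc}(ii) holds for $B$ on $\Theta$ by admissibility, and the noise adds at least $\varepsilon$ to each conditional variance.

Suppose that $z\ne z'$. Choose $\ell$ to maximize $|z_\ell-z'_\ell|^{H_\ell}$, and list the $2k$ times by increasing $\ell$th coordinate. There are $2(k-1)$ gaps of order $R^{1/H_\ell}$ and one of order $|z_\ell-z_\ell'|$. Since $\rho_1\asymp\rho(z,z')$, we get $\det\Sigma\gtrsim R^{4(k-1)}\rho_1^2$. Thus \eqref{eq:dens} is at most
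\[
CR^{-2(k-1)d}\bigl(\rho(s^1,t^1)\vee|x-y|\bigr)^{-d}.
\]
A $\rho$-ball of radius $a$ has volume $ca^Q$, so $\iint_{\Theta^2}(\rho(s,t)\vee|x-y|)^{-d}ds\,dt\lesssim\kappa(x-y)$. The terms with $z\ne z'$ therefore contribute $O(\mathrm I_\kappa(\sigma))$ to $\E J_\varepsilon^2$.

Suppose that $z=z'$. Condition on the pairs $\{s^i,t^i\}$ in the order $i=1,\dots,k$. Within the $i$th pair, choose $\ell$ to maximize $|s^i_\ell-t^i_\ell|^{H_\ell}$, and take first the point with the smaller $\ell$th coordinate. Earlier pairs lie below this one in every coordinate. So the two conditional variances are at least $cR^2$ (at least $c$ if $i=1$) and $c\rho_i^2$. Thus \eqref{eq:dens} is at most
\[
CR^{-(k-1)d}\prod_{i=1}^k\bigl(\rho(s^i,t^i)\vee|x-y|\bigr)^{-d}.
\]
The terms with $z=z'$ therefore contribute at most
\[
CR^{(k-1)(d-Q)}\,\mathrm I_{\kappa_R^k}(\sigma),\qquad\text{where }\kappa_R(x):=\int_{\rho(0,t)\le\sqrt NR}\bigl(\rho(0,t)\vee|x|\bigr)^{-d}dt .
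\]
We have $\kappa_R\lesssim\kappa$, and $\kappa_R(x)\to0$ as $R\to0$ for $x\neq0$. Since $\mathrm I_{\kappa^k}(\sigma)<\infty$, the measure $\sigma$ has no atoms, and this contribution tends to $0$ by dominated convergence.

Fix $R$ so small that $\E J_\varepsilon^2\lesssim\mathrm I_\kappa(\sigma)$ for all $\varepsilon\le R^2$. The Paley--Zygmund inequality gives $\P\{J_\varepsilon\ge c\}\gtrsim1/\mathrm I_\kappa(\sigma)$, with constants independent of $\sigma$, $R$ and $\varepsilon$. If $M_k(\Theta)$ misses the support of $\sigma$, then $J_\varepsilon\to0$ as $\varepsilon\to0$, by compactness. Hence $\P\{M_k(\Theta)\cap A\ne\varnothing\}\gtrsim1/\mathrm I_\kappa(\sigma)$, and it remains to take the supremum over $\sigma$.
\end{proof}

\end{document}
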